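\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\i}{{\rm i}}
\DeclareMathOperator{\Tr}{Tr}
\def\p{\partial}
\def\cf{C^\infty}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\gh{({\rm gh})}
\def\12{\tfrac12}

\begin{document}
\title[Wick rotation on smooth globally hyperbolic spacetimes]{Wick rotation, determinants and unitarity for the Klein-Gordon equation on smooth globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the free massive scalar field on closed manifolds with complex metrics that are allowable in the sense of Kontsevich and Segal. We prove that its Green function and its zeta-regularized partition function have boundary values at metrics containing an arbitrary smooth globally hyperbolic region with compact Cauchy surface. The limit does not depend on how the boundary is approached, and neither analyticity nor symmetry is assumed. We then show that the limiting partition function is a matrix element, between pure Hadamard states, of a unitary operator implementing the Cauchy evolution. These operators compose without a phase, and the limiting Green function is the corresponding Feynman propagator.
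\end{abstract}
\maketitle

\section{Introduction \& summary}

\subsection{Lorentzian limits of complex metrics}
Continuation from Euclidean to Lorentzian signature is a standard way to define states, propagators and effective actions in Quantum Field Theory. On a static spacetime one continues the time variable. On a general spacetime this is not possible, and it has long been proposed to make the metric complex instead \cite{CR,LS,Vi}. Kontsevich and Segal \cite{KS} (see also \cite{Wi}) built an axiom system on this idea. Partition functions and correlators should be holomorphic on a domain of \emph{allowable} complex metrics, which contains the Riemannian metrics and has the Lorentzian ones on its boundary. The physical theory should be the boundary value, and it should be unitary on globally hyperbolic cobordisms.

In \cite[Sect.~5]{KS} a statement of this kind is derived from the axioms for \emph{real analytic} metrics, by deforming time into the complex domain. For metrics that are only smooth, the existence of the boundary values has remained open, to our knowledge even for free fields. We settle this question for the massive scalar field in every dimension.

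The closest earlier results are the following. Near an analytic Cauchy surface, Wick rotation produces Hadamard states \cite{GW2}. For smooth metrics, Banerjee and Niedermaier \cite{BN} rotate the lapse and obtain a weak Lorentzian limit of the resulting semigroup, provided that the wave operator is essentially self-adjoint. A different prescription keeps the metric real and makes the mass complex. It yields Feynman propagators under suitable assumptions at infinity \cite{DS,Va2,MV}, as well as local zeta densities \cite{DW}. Gluing of determinants and of free field amplitudes is known for Riemannian metrics \cite{BFK,Ka}. None of these works gives a Lorentzian limit of the determinant.\medskip

Specifically, let $M$ be a closed manifold of dimension $n\geq 2$. A \emph{complex metric} is a smooth, non-degenerate, complex symmetric $2$-tensor $g$ together with a smooth square root $\mu=(\det g)^{1/2}$, which is a complex density. With $A=\mu g^{-1}$, the action of a field of mass $m>0$ is
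\[
\12\int_M A(d\phi,d\phi)+m^2\mu\,\phi^2 .
\]
We call $g$ \emph{allowable} at a point if $\Re\mu>0$ and $\Re A>0$ there. The definition in \cite{KS} requires the same positivity for forms of every degree, so our class contains theirs. If $g$ is allowable everywhere, then $P_g=-\Delta_g+m^2$ is elliptic and has no spectrum on $(-\infty,0]$. The Green operator and the partition function are then
\[
G_g=(\mu P_g)^{-1},\qquad Z(g)={\det}_\zeta(P_g)^{-1/2}=\exp\big(\12\zeta_g'(0)\big),
\]
where $\zeta_g(s)=\Tr P_g^{-s}$ is defined with the cut on the negative axis \cite{Se}.

We call $g$ \emph{Lorentzian} at a point if it is real of signature $(-,+,\dots,+)$ there, so that $\mu=\pm\i\,d{\rm vol}_g$. We will take limits at metrics such that
\[
\gh\quad
\begin{array}{rl}
i)& \hbox{at each point, $g$ is either allowable or Lorentzian},\\[1mm]
ii)& \hbox{the set $K$ of Lorentzian points lies in the interior of an embedded}\\
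&\hbox{cylinder $\Omega=[t_-,t_+]\times\Sigma$, with $\Sigma$ a closed manifold},\\[1mm]
iii)& \hbox{$dt$ is timelike on $K$}.
\end{array}
\]
The basic example is
\begin{equation}\label{lapse}
g=e^{2\i\vartheta(t)}c(t,{\rm x})^2dt^2+h_t\ \hbox{ on }\Omega,\qquad 0\leq\vartheta\leq\pi/2,
\end{equation}
with $c>0$ and $h_t$ Riemannian, where $\vartheta=0$ near $t_\pm$ and $g$ is Riemannian outside $\Omega$. Where $\vartheta=\pi/2$, this is an arbitrary smooth globally hyperbolic metric with compact Cauchy surface. Replacing $\vartheta$ by $(1-1/j)\vartheta$ gives one sequence of allowable approximations.

\begin{theorem}\label{main1}
Assume $\gh$. Then $\mu P_g$ is bijective from smooth functions to smooth densities; let $G_g$ be its inverse. There is a number $Z(g)\neq0$ such that, for every sequence of everywhere allowable metrics with $(g_j,\mu_j)\to(g,\mu)$ in $\cf$,
\[
Z(g_j)\to Z(g),\qquad G_{g_j}\to G_g\ \hbox{ in norm on $H^s(M)$ for all }s\in\mathbb Z .
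\]
\end{theorem}

The approach may be tangential to the boundary of the allowable domain, and all components of $g_j$ may be complex. Some causality assumption is needed. On a flat Lorentzian torus, for example, $P_g$ has a kernel for suitable $m$, and then $G_{g_j}$ cannot converge.

\subsection{Unitarity of the Lorentzian limit}
Our second result identifies these limits. A \emph{germ} $\sigma$ will be the germ of a time-oriented Lorentzian manifold along a closed spacelike hypersurface $\Sigma$, with $\mu=\i\,d{\rm vol}_g$. We assume that $\Sigma$ bounds a compact manifold, which is automatic for $n=4$.

A \emph{past cap} for $\sigma$ is a compact manifold $Y$ with boundary $\Sigma$ and a complex metric, equal near $\Sigma$ to the past half of $\sigma$. It is required to satisfy $\gh$ with $\Omega$ a collar of $\Sigma$, except that $K$ now reaches the end $\Sigma$ of the collar. \emph{Future caps} are defined symmetrically. By \eqref{lapse}, every germ has caps of both kinds. A \emph{cobordism} $X$ from $\sigma_0$ to $\sigma_1$ is a cylinder $[t_0,t_1]\times\Sigma$ with a smooth Lorentzian metric and spacelike slices, which matches the two germs at its ends. Gluing is denoted by $\circ$. The closed manifold $Y_+\circ X\circ Y_-$ satisfies $\gh$.

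\begin{theorem}\label{main2}
One can associate
\begin{itemize}
\item[-] to each germ $\sigma$, an irreducible representation of the canonical commutation relations on a Hilbert space $\cH_\sigma$,
\item[-] to each past cap $Y_-$ and each future cap $Y_+$ for $\sigma$, nonzero vectors $\Psi_{Y_-},\Phi_{Y_+}\in\cH_\sigma$, which define pure quasi-free Hadamard states,
\item[-] to each cobordism $X$, a unitary $U_X:\cH_{\sigma_0}\to\cH_{\sigma_1}$ implementing the Cauchy evolution,
\end{itemize}
in such a way that:
\begin{enumerate}
\item $U_X\Psi_{Y_-}=\Psi_{X\circ Y_-}$ and $U_{X'\circ X}=U_{X'}U_X$;
\item if $g$ is the metric of $Y_+\circ X\circ Y_-$, then $Z(g)=(\Phi_{Y_+}|U_X\Psi_{Y_-})$;
\item in the interior of $X\times X$, with $\hat\phi$ the Heisenberg field and ${\rm T}$ the time ordering,
\[
G_g(x,y)=Z(g)^{-1}\big(\Phi_{Y_+}\big|U_X{\rm T}\{\hat\phi(x)\hat\phi(y)\}\Psi_{Y_-}\big),
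\]
and $G_g$ has the wave front set of a Feynman parametrix.
\end{enumerate}
\end{theorem}

The norms of $\Psi_{Y_-}$ and $\Phi_{Y_+}$ do not depend on $X$. Thus, up to a constant fixed by the caps, $|Z(g)|^2$ is the transition probability between the two states. This is the Schwinger--DeWitt relation between the effective action and vacuum persistence \cite{DeW}. Moreover, the Cauchy evolution determines $U_X$ only up to a phase, and the determinant selects these phases coherently.

We treat only the free scalar field. We also do not construct the functor of \cite{KS} on general complex germs: our results concern its Lorentzian boundary.

\subsection{Outline of proofs}

\subsubsection{Existence of the limits}
The key idea is taken from G\'erard and Wrochna \cite{GW}. They diagonalize the Cauchy evolution modulo smoothing terms by solving an operator Riccati equation, following \cite{Ju,GOW}. They then show that states defined by conditions at infinite times differ from a reference state by a smoothing operator, because the coupling between the two components is smoothing and decays in time.

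For Riemannian metrics the same Riccati equation describes the Dirichlet-to-Neumann operator \cite{LU}. We solve it for complex metrics, uniformly up to the Lorentzian boundary. The two components then propagate stably in opposite time directions. Each is therefore controlled from one of the elliptic ends of $\Omega$, much as in the method of complex absorption \cite{Va1}.

Decay in time is replaced by decay in the squared mass $\lambda$, which we treat as a large parameter. Although $P_g$ is not elliptic, the restriction of its inverse to a time slice is a classical pseudodifferential operator with parameter. This gives a resolvent trace expansion that is uniform in $j$, and hence the limit of the determinant.

\subsubsection{Unitarity}
Caps take the place of the scattering data of \cite{GW}. Their Dirichlet-to-Neumann operators solve the Riccati equation exactly, and so define Hadamard states. As in \cite{BFK}, we prove a gluing formula by differentiating in $\lambda$ and integrating back from $\lambda=\infty$. Unitarity then follows from a cancellation of Schwinger--Keldysh type, due to the identity $\mu+\bar\mu=0$ on $X$.

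\subsection{Plan of the paper}
Sect.~\ref{s2} collects the tools that we use. The approximate diagonalization is carried out in Sect.~\ref{s3}, and Thm.~\ref{main1} is proved in Sect.~\ref{s4}. In Sect.~\ref{s5} we construct the states attached to caps, and in Sect.~\ref{s6} we prove Thm.~\ref{main2}. Two elementary lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{s2}

\subsection{Notation}
We write $I=[t_-,t_+]$ and $\Sigma_t=\{t\}\times\Sigma$. We fix positive densities on $\Sigma$ and on $M$, the latter a product on $\Omega$, and use them to identify densities with functions. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $B^T$ is the corresponding transpose. The complex conjugate of an operator $B$ is $\bar B$, and $\Re B=\12(B+\bar B^T)$. Scalar products $(\cdot|\cdot)$ are antilinear on the left.

\subsection{Klein-Gordon operator}
For $\lambda\geq m^2$ and a domain $D\subset M$ we set
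\[
L_\lambda u=-{\rm div}(A\,du)+\lambda\mu u,\qquad \cE_D(u)=\int_D A(d\bar u,du)+\lambda\mu|u|^2 .
\]
Then $L_\lambda^T=L_\lambda$ and $L_{m^2}=\mu P_g$. Only the pair $(A,\mu)$ enters these definitions and the definition of allowability, so we also admit pairs that do not come from a metric.

Until the end of Sect.~\ref{s4} we fix $g$ satisfying $\gh$, and a sequence of everywhere allowable pairs $(A_j,\mu_j)$ converging in $\cf$ to the pair of $g$. Such sequences always exist: add $1/j$ times the pair of a Riemannian metric. The pair of $g$ is labelled $j=\infty$, and the index $j$ is usually omitted. An estimate is \emph{uniform} if its constants do not depend on $\lambda$, on $t$, or on large $j\leq\infty$.

For $j<\infty$, the Lax--Milgram lemma and elliptic regularity show that $L_\lambda$ has an inverse $G_\lambda$ on $\cf(M)$. For $j=\infty$ we will use the following lemma, proved in Appendix~\ref{a1}.

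\begin{lemma}\label{unique}
Let $D$ be $M$, or a past or future cap. If $u\in H^1(D)$ solves $L_\lambda u=0$ in the interior of $D$ and $\Re\cE_D(u)\leq0$, then $u=0$.
\end{lemma}

\subsection{Pseudodifferential calculus with a parameter}\label{calc}
Consider a closed manifold of dimension $d$, which will be $M$ or $\Sigma$. We denote by $\Psi^\kappa$ the classical operators of order $\kappa$ with parameter $\lambda\in[m^2,\infty)$. Their local symbols satisfy
\[
|\p_x^\gamma\p_k^\delta\p_\lambda^l c(x,k,\lambda)|\leq C(|k|+\lambda^{1/2})^{\kappa-|\delta|-2l}.
\]
They have expansions in terms that are smooth on $\{(k,\lambda)\neq0,\ \lambda\geq0\}$ and homogeneous of degrees $\kappa,\kappa-1,\dots$ under $(k,\lambda)\mapsto(sk,s^2\lambda)$.

Elements of $\Psi^{-\infty}$ are called \emph{negligible}. Their kernels are smooth and rapidly decreasing in $\lambda$, with all derivatives. Equality modulo $\Psi^{-\infty}$ is written $\equiv$. With $\Delta_0$ a fixed Riemannian Laplacian, we set $\Lambda=(\lambda-\Delta_0)^{1/2}$ and $\|u\|_s=\|\Lambda^su\|_{L^2}$.

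We use the following standard facts, which hold uniformly on bounded families. See \cite[Ch.~II]{Sh}, and \cite{Zw} with $h=\lambda^{-1/2}$.
\begin{enumerate}
\item[(P1)] The usual rules for composition, asymptotic summation and local elliptic parametrices hold. An elliptic element that is invertible for all $\lambda$ has its inverse in the calculus.
\item[(P2)] If the principal symbol of $B\in\Psi^1$ has non-negative real part, then $\Re B\geq-C$. This is the sharp G\aa rding inequality.
\item[(P3)] If $B\in\Psi^\kappa$ with $\kappa<-d$, then its kernel is H\"older continuous, and
\[
B(x,x)\sim\sum_{i\geq0}c_i(x)\lambda^{(\kappa+d-i)/2}\quad\hbox{as }\lambda\to\infty .
\]
\end{enumerate}

\subsection{Zeta-regularized determinants}\label{zeta}
Fix an integer $\nu>n/2$. Let $\theta$ be a continuous function on $[m^2,\infty)$ with an expansion
\begin{equation}\label{exp}
\theta(\lambda)\sim\sum_{i\geq0}c_i\lambda^{(n-i)/2-\nu}.
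\end{equation}
For $n/2<\Re s<\nu$ set
\[
\zeta_\theta(s)=\frac{(-1)^{\nu-1}}{\Gamma(s)\Gamma(\nu-s)}\int_0^\infty z^{\nu-1-s}\theta(m^2+z)\,dz .
\]
Subtracting terms of \eqref{exp} continues $\zeta_\theta$ meromorphically to $\Re s<\nu$, with no pole at $0$. We define $\cF(\theta)=-\zeta_\theta'(0)$. This functional is linear and commutes with complex conjugation. Integration by parts gives
\begin{equation}\label{schwartz}
\cF(\p_\lambda^\nu D)=D(m^2)\quad\hbox{if $D$ is a Schwartz function on }[m^2,\infty).
\end{equation}
Suppose that $\theta_j\to\theta$ pointwise, and that \eqref{exp} holds with coefficients and remainders bounded uniformly in $j$. Then the coefficients converge, by uniqueness of asymptotic expansions. Dominated convergence then gives $\cF(\theta_j)\to\cF(\theta)$.

For an everywhere allowable pair and $P=\mu^{-1}L_{m^2}$ we have $(P+z)^{-1}=G_{m^2+z}\,\mu$ and
\[
P^{-s}=\frac{\Gamma(\nu)}{\Gamma(s)\Gamma(\nu-s)}\int_0^\infty z^{\nu-1-s}(P+z)^{-\nu}dz .
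\]
Taking the trace, we obtain
\begin{equation}\label{Zf}
Z=e^{-\cF(\theta)/2},\qquad \theta(\lambda)=\int_M\mu(x)\,(\p_\lambda^{\nu-1}G_\lambda)(x,x).
\end{equation}

\section{Approximate diagonalization for complex metrics}\label{s3}

\subsection{Setup}
On $\Omega$, with $l,l'$ running over the spatial indices, we set
\[
\alpha=A^{00},\qquad\beta=\alpha^{-1}A^{0l}\p_l,\qquad q=-\p_l\big(A^{ll'}-\alpha^{-1}A^{0l}A^{0l'}\big)\p_{l'}+\lambda\mu .
\]
The conormal derivative of $u$ is $\pi=\alpha(\p_t+\beta)u$. The equation $L_\lambda u=f$ is equivalent to
\begin{equation}\label{sys}
\p_tu=\alpha^{-1}\pi-\beta u,\qquad\p_t\pi=qu+\beta^T\pi-f .
\end{equation}
Let $q_2$ be the principal symbol of $q\in\Psi^2(\Sigma)$. The next lemma is proved in Appendix~\ref{a2}.

\begin{lemma}\label{roots}
On $\Omega$, the function $|\alpha|$ is uniformly bounded from below, and $\alpha q_2$ has a smooth square root $\epsilon$ such that, uniformly,
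\[
\Re\epsilon\geq c(|k|+\lambda^{1/2}),\qquad\Re\big(\alpha^{-1}(\epsilon\pm\i A^{0l}k_l)\big)\geq0 .
\]
At Lorentzian points $\epsilon$ is real.
\end{lemma}

\subsection{Riccati equation}
A relation $\pi=N(t)u$ is compatible with \eqref{sys} for $f=0$ when $\cR(N)=0$, where
\[
\cR(N)=\p_tN+N\alpha^{-1}N-N\beta-\beta^TN-q .
\]

\begin{proposition}\label{ric}
There are uniformly bounded families $N_\mp\in\cf(I;\Psi^1(\Sigma))$, with principal symbol $\epsilon$ and $\Re N_\mp\geq c\Lambda$, such that
\[
R_-=\cR(N_-),\qquad R_+=-\cR(-N_+)
\]
are uniformly negligible. Modulo negligible operators, $N_\mp(t)$ is determined by the germ of $(A,\mu)$ along $\Sigma_t$. If $j=\infty$ and $g$ is Lorentzian near $\Sigma_t$, then $N_+(t)\equiv\overline{N_-(t)}$.
\end{proposition}

\begin{proof}
The principal symbols of $\beta$ and $\beta^T$ are opposite. Hence, if $N$ has principal symbol $\pm\epsilon$, then $\cR(N)\in\Psi^1$. For the same reason, if $B\in\Psi^\kappa$ with $\kappa\leq0$, then $\cR(N+B)-\cR(N)$ belongs to $\Psi^{\kappa+1}$, and its principal symbol is $\pm2\alpha^{-1}\epsilon$ times that of $B$. By Lemma~\ref{roots} we can divide by $\alpha^{-1}\epsilon$. The homogeneous terms of $N$ are therefore determined one after another, uniquely and locally in $t$, and we sum them asymptotically.

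By (P2) we have $\Re N_\mp\geq2c\Lambda-C$. We add the negligible operator $C\chi(\Lambda)$, where $0\leq\chi\in\cf_{\rm c}(\mathbb R)$ equals $1$ on $[0,C/c]$. This gives $\Re N_\mp\geq c\Lambda$.

In a Lorentzian region $\alpha$ and $q$ are imaginary and $\beta$ is real, so $\cR(-\bar N)=-\overline{\cR(N)}$. There $\epsilon$ is real and even in $k$, and the last claim follows from uniqueness.
\end{proof}

\subsection{Diagonalized system}
We introduce
\[
v_-=N_-u-\pi,\qquad v_+=N_+u+\pi,\qquad\hbox{so that}\quad u=(N_-+N_+)^{-1}(v_-+v_+).
\]
With $B_\mp=N_\mp\alpha^{-1}\mp\beta^T$, the system \eqref{sys} gives
\begin{equation}\label{diag}
\p_tv_-=-B_-v_-+R_-u+f,\qquad\p_tv_+=B_+v_++R_+u-f .
\end{equation}
The principal symbol of $B_\mp$ is $\alpha^{-1}(\epsilon\pm\i A^{0l}k_l)$, which has non-negative real part. By (P2), $\Re(\Lambda^sB_\mp\Lambda^{-s})\geq-C_s$. So the first equation is well posed forward in time and the second backward in time, in every Sobolev space \cite[Sect.~23.1]{Ho}. Gronwall's lemma gives, uniformly,
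\begin{equation}\label{energy}
\|v_\mp(t)\|_s\leq C_s\Big(\|v_\mp(t_\mp)\|_s+\Big|\int_{t_\mp}^t\|R_\mp u\pm f\|_s\,dt'\Big|\Big).
\end{equation}

\section{Boundary values of the Green function and of the determinant}\label{s4}
We fix a compact interval $I'\subset(t_-,t_+)$ such that $K$ lies in the interior of $\Omega'=I'\times\Sigma$. Near the closure of $M\setminus\Omega'$, the operator $L_\lambda$ is uniformly elliptic with parameter.

\subsection{Uniform invertibility}

\begin{proposition}\label{inv}
For $j=\infty$ also, $L_\lambda$ has an inverse $G_\lambda$ on $\cf(M)$. For all $s\in\mathbb Z$ we have, uniformly,
\begin{equation}\label{Gb}
\|G_\lambda f\|_{s+1}\leq C_s\|f\|_s .
\end{equation}
For fixed $\lambda$, $G_{j,\lambda}\to G_{\infty,\lambda}$ in norm on $H^s(M)$.
\end{proposition}

\begin{proof}
Let $u\in\cf(M)$, $f=L_\lambda u$ and $s\geq0$. A local elliptic parametrix bounds $u$ in the norm of order $s+2$ outside $\Omega'$ by $C(\|f\|_s+\|u\|_0)$. The same quantity then bounds $\|v_\mp(t_\mp)\|_s$. By \eqref{energy}, it also bounds $\sup_t(\|u(t)\|_{s+1}+\|\p_tu(t)\|_s)$. Higher time derivatives are recovered from the equation. Hence, uniformly,
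\begin{equation}\label{apriori}
\|u\|_{s+1}\leq C_s\big(\|L_\lambda u\|_s+\|u\|_0\big).
\end{equation}

We claim that $\|u\|_1\leq C\|L_\lambda u\|_0$ uniformly. For large $\lambda$ this follows from \eqref{apriori}, because $\|u\|_0\leq\lambda^{-1/2}\|u\|_1$. Suppose that it fails for bounded $\lambda$. Then there are $u_i,j_i,\lambda_i$ with $\|u_i\|_1=1$ and $L_{j_i,\lambda_i}u_i\to0$ in $L^2$. By \eqref{apriori}, $\|u_i\|_0$ stays bounded away from zero. A subsequence therefore converges in $L^2$ to a nonzero $u\in H^1$ with $L_{j,\lambda}u=0$, for some $\lambda$ and some $j\leq\infty$. Since $\cE_M(u)=0$, this is impossible: directly if $j<\infty$, and by Lemma~\ref{unique} if $j=\infty$.

The claim and \eqref{apriori} give \eqref{Gb} for $j<\infty$ and $s\geq0$. The case $s<0$ follows from $G_\lambda^T=G_\lambda$. At fixed $\lambda$, the identity $G_j-G_{j'}=G_j(L_{j'}-L_j)G_{j'}$ shows that $G_j$ is a Cauchy sequence of operators on each $H^s$. Its limit is a two-sided inverse of $L_\infty$ and satisfies \eqref{Gb}.
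\end{proof}

Since $\p_\lambda G_\lambda=-G_\lambda\mu G_\lambda$, all $\lambda$-derivatives of $G_\lambda$ also satisfy \eqref{Gb}.

\subsection{Restriction to equal times}

\begin{proposition}\label{eqt}
Let $t_0\in I'$, $\varphi\in\cf(\Sigma)$ and $u=G_\lambda(\delta_{t_0}\otimes\varphi)$. Then $u$ is continuous, it is smooth up to $\Sigma_{t_0}$ from each side, and $\pi(t_0-0)-\pi(t_0+0)=\varphi$. The maps
\[
\varphi\mapsto v_-(t_0-0),\qquad\varphi\mapsto v_+(t_0+0)
\]
are uniformly negligible. The operator $S(t_0):\varphi\mapsto u(t_0)$ satisfies, uniformly,
\begin{equation}\label{S}
S(t_0)\equiv\big(N_-(t_0)+N_+(t_0)\big)^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\alpha\neq0$, Borel's lemma gives a smooth function $u_0$ on $\{t\geq t_0\}$, supported near $\Sigma_{t_0}$, with Cauchy data $(u_0,\pi)=(0,-\varphi)$ and with $L_\lambda u_0$ flat at $t_0$. Extended by zero, it satisfies $L_\lambda u_0=\delta_{t_0}\otimes\varphi+f$ with $f$ smooth. So $u=u_0-G_\lambda f$, which proves the first statement.

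Fix $s\in\mathbb N$. In the rest of the proof, a polynomial bound means a uniform bound by $C\lambda^C\|\varphi\|_{H^{-s}}$. By \eqref{Gb}, $u$ is polynomially bounded in $H^{-s}(M)$.

Near $t=t_\mp$ we have $L_\lambda u=0$, and $L_\lambda$ is elliptic with parameter. So $v_\mp(t_\mp)$ is $O(\lambda^{-\infty})\|\varphi\|_{H^{-s}}$ in every Sobolev norm.

Because the slices are non-characteristic, the equation trades tangential regularity for regularity in $t$ \cite[Thm.~B.2.9]{Ho}. Thus $u$ is polynomially bounded in $L^2(I;H^{-s'}(\Sigma))$ for some $s'$. As $R_\mp$ is negligible, $R_\mp u$ is $O(\lambda^{-\infty})\|\varphi\|_{H^{-s}}$ in $L^2(I;H^{s''}(\Sigma))$ for every $s''$.

We now apply \eqref{energy} between $t_\mp$ and $t_0$, where the source vanishes. It shows that $v_\mp$ is $O(\lambda^{-\infty})\|\varphi\|_{H^{-s}}$ in every Sobolev norm on that interval. The $\lambda$-derivatives of $u$ obey the same preliminary bounds. Differentiating \eqref{diag} in $\lambda$ and arguing by induction, we get the same estimate for $\p_\lambda^lv_\mp$. Since $s$ is arbitrary, the two maps are negligible.

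Finally, the jump relation gives $(N_-+N_+)u(t_0)=\varphi+v_-(t_0-0)+v_+(t_0+0)$, which implies \eqref{S}.
\end{proof}

\subsection{Proof of Thm.~\ref{main1}}\label{pf1}
The statements about $G$ are contained in Prop.~\ref{inv}. For $j\leq\infty$ we define
\begin{equation}\label{Theta}
\Theta_j(\lambda,x)=
\begin{cases}
\mu(x)\,(\p_\lambda^{\nu-1}S(t))({\rm x},{\rm x}),&x=(t,{\rm x})\in\Omega',\\[1mm]
\mu(x)\,(\p_\lambda^{\nu-1}G_\lambda)(x,x),&x\notin\Omega'.
\end{cases}
\end{equation}
For $j<\infty$ the kernel of $\p_\lambda^{\nu-1}G_\lambda$ is continuous on $M\times M$. The second formula is then valid everywhere, so $\Theta_j$ is the integrand in \eqref{Zf}.

By \eqref{S}, $\p_\lambda^{\nu-1}S(t)$ is uniformly bounded in $\Psi^{1-2\nu}(\Sigma)$, and $1-2\nu<-(n-1)$. For the second region, let $\chi$ equal $1$ outside $\Omega'$ and vanish near $K$. There is $Q\in\Psi^{-2}(M)$ with $L_\lambda Q=\chi+E$ and $E$ negligible. Then $G_\lambda\chi=Q-G_\lambda E$, and $G_\lambda E$ is negligible by \eqref{Gb}. So $\p_\lambda^{\nu-1}G_\lambda\chi$ is uniformly bounded in $\Psi^{-2\nu}(M)$. In both regions, (P3) gives $\Theta_j$ an expansion \eqref{exp}, uniformly in $j$ and $x$.

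It remains to prove pointwise convergence. Fix $\lambda$, $t$ and $\varphi$. The functions $G_{j,\lambda}(\delta_t\otimes\varphi)$ converge as distributions. They are bounded in $H^1(M)$, by the decomposition $u_0-G_\lambda f$ above, so their traces converge. Thus the kernels of $S_j(t)$ and $G_{j,\lambda}\chi$ converge as distributions. So do their $\lambda$-derivatives, since the higher derivatives are bounded. The kernels in \eqref{Theta} are bounded in a H\"older space, so they converge uniformly by the Arzel\`a--Ascoli theorem.

Hence $\Theta_j\to\Theta_\infty$ pointwise. By Subsect.~\ref{zeta},
\begin{equation}\label{Zlim}
Z(g_j)\to Z(g):=\exp\Big(-\12\cF\Big(\int_M\Theta_\infty\Big)\Big).
\end{equation}
The function $\Theta_\infty$ was defined from $g$ alone, so the limit does not depend on the sequence.\qed\medskip

Being the limit of the $\Theta_j$, the function $\Theta_\infty$ does not depend on the time function in $\gh$ either.

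\section{Hadamard states from caps}\label{s5}
From now on $j=\infty$. On caps and cobordisms we may assume that, near the boundary, $t$ is the signed proper time $\tau$ up to a constant. To achieve this, replace $t$ by $f_1(t)+f_2(\tau)$, with $f_1,f_2$ non-decreasing, $f_1$ constant near the boundary, and $f_2$ constant away from it. Time functions then match under gluing.

\subsection{Dirichlet-to-Neumann operators}
Let $\sigma$ be a germ along $\Sigma=\Sigma_{t_0}$. We denote by $\cG_\sigma$ the set of $a\in\Psi^1(\Sigma)$ such that
\[
a\equiv N_-(t_0),\qquad a=a^T,\qquad\Re\langle\bar\varphi,a\varphi\rangle>0\ \hbox{ for all $\lambda$ and all }\varphi\neq0 .
\]
This set is convex. Let $a\in\cG_\sigma$ and $b\in\overline{\cG_\sigma}$. Then $a+b$ is elliptic, symmetric and injective, hence invertible. The class of $(a+b)^{-1}$ modulo negligible operators does not depend on $a$ or $b$. A dot will denote $\p_\lambda$.

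\begin{proposition}\label{dn}
Let $Y$ be a cap for $\sigma$. For $\varphi\in\cf(\Sigma)$ there is a unique $u=J\varphi\in\cf(Y)$ with $L_\lambda u=0$ and $u|_\Sigma=\varphi$. Set $a_Y\varphi=\pi|_\Sigma$ for a past cap, and $b_Y\varphi=-\pi|_\Sigma$ for a future cap. Then
\[
a_Y\in\cG_\sigma,\quad\dot a_Y=J^T\mu J,\qquad\hbox{respectively}\qquad b_Y\in\overline{\cG_\sigma},\quad\dot b_Y=J^T\mu J .
\]
On $M=Y_+\circ Y_-$ we have $S(t_0)=(a_{Y_-}+b_{Y_+})^{-1}$.
\end{proposition}

\begin{proof}
For a solution $u$ on a past cap, Green's formula reads $\cE_Y(u)=\langle\bar u,\pi\rangle_\Sigma$. On a future cap the sign is opposite. Lemma~\ref{unique} therefore gives uniqueness, and also the strict positivity of $\Re a_Y$ and $\Re b_Y$.

Complete $Y$ to a closed manifold $M=Y_+\circ Y_-$. The operator $S=S(t_0)$ is elliptic and symmetric, so it has index zero. If $S\varphi=0$, then $\varphi$ is smooth, and $G_\lambda(\delta_{t_0}\otimes\varphi)$ vanishes on both caps by uniqueness. Hence $\varphi=0$. So $S$ is invertible, and we can take $J\varphi=G_\lambda(\delta_{t_0}\otimes S^{-1}\varphi)|_Y$.

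The jump relation gives $a_{Y_-}+b_{Y_+}=S^{-1}$. For the solution just defined,
\[
v_-(t_0-0)=(N_--a_{Y_-})\varphi,\qquad v_+(t_0+0)=(N_+-b_{Y_+})\varphi .
\]
Props.~\ref{eqt} and \ref{ric} then give $a_{Y_-}\equiv N_-$ and $b_{Y_+}\equiv\overline{N_-}$. Finally,
\[
\langle\varphi,a_Y\varphi'\rangle=\int_YA(dJ\varphi,dJ\varphi')+\lambda\mu\,J\varphi\,J\varphi' ,
\]
which shows that $a_Y$ is symmetric. When we differentiate in $\lambda$, the terms containing $\dot J$ drop out, because $\dot J\varphi$ vanishes on $\Sigma$. This gives $\dot a_Y=J^T\mu J$. The proof for $b_Y$ is the same.
\end{proof}

Let $X=[t_0,t_1]\times\Sigma$ be a cobordism and $Y$ a past cap. Let $a(t)$ be the operator $a_{Y_t}$, where $Y_t$ is the part of $X\circ Y$ before time $t$. A solution on $X$ satisfies $\pi=a(t)u$ at a given time if and only if it extends to a solution on $X\circ Y$. Moreover, complex conjugation preserves solutions on $X$ and sends $\pi$ to $-\bar\pi$. Consequently,
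\begin{equation}\label{transport}
\hbox{each of the relations }\pi=a(t)u\hbox{ and }\pi=-\bar a(t)u\hbox{ holds for all $t$ if it holds for one.}
\end{equation}
For future caps the same is true of $\pi=-b(t)u$ and $\pi=\bar b(t)u$.

\subsection{Gaussian states}\label{gauss}
Fix a reference element $r\in\cG_\sigma$. In the definitions of measures, vectors and fields, all operators are evaluated at $\lambda=m^2$. Let $\gamma$ be the centered Gaussian measure on real distributions on $\Sigma$ with covariance $(r+\bar r)^{-1}$. We set
\[
\cH_\sigma=L^2(\gamma),\qquad\hat\phi=\phi,\qquad\hat\pi=-\frac{\delta}{\delta\phi}+r\phi .
\]
Then $\hat\pi$ is anti-symmetric for the scalar product, and $[\hat\phi({\rm x}),\hat\pi({\rm y})]=\delta({\rm x},{\rm y})$. The physical momentum is $\i\hat\pi$. This is the Schr\"odinger form of a Fock representation, and it is irreducible \cite{DG}.

For $a\in\cG_\sigma$ the operator $a-r$ is smoothing, so
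\[
e_a(\phi)=\exp\big(-\12\langle\phi,(a-r)\phi\rangle\big)
\]
is well defined. It belongs to $L^2(\gamma)$ because $\Re a>0$. It represents the pure quasi-free state $\omega_a$, which is characterized by the annihilation condition $(\hat\pi-a\hat\phi)e_a=0$.

\begin{lemma}\label{had}
The state $\omega_a$ is a Hadamard state.
\end{lemma}

\begin{proof}
Near $\Sigma$ we have $g=-dt^2+h_t$, so that $\alpha=-\i|h|^{1/2}$ and $\beta=0$. Writing $N=|h|^{1/2}B$, we find
\[
\i|h|^{-1/2}\cR(N)=\i\p_tB-B^2+(-\Delta_{h_t}+m^2)+\i\,(|h|^{-1/2}\p_t|h|^{1/2})B .
\]
This is the Riccati expression of \cite[Subsect.~4.2]{GW}. After a smoothing modification of $N_-$, we can assume that $N_-(t_0)=a$. Then $\omega_a$ is the reference state associated with $B=|h|^{-1/2}N_-$ in \cite[Subsect.~4.4]{GW}. That state is Hadamard by \cite{GOW}.
\end{proof}

For $a\in\cG_\sigma$ and $b\in\overline{\cG_\sigma}$, consider the Fredholm determinant
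\[
D_{a,b}(\lambda)=\log\det\big((a+b)(r+\bar r)^{-1}\big).
\]
The logarithm is continued along the segment from $r+\bar r$ to $a+b$. The function $D_{a,b}$ is a Schwartz function of $\lambda$, because $a+b\equiv r+\bar r$. Gaussian integration gives
\begin{equation}\label{overlap}
(e_{\bar b}|e_a)=\exp\big(-\12D_{a,b}(m^2)\big)\neq0 .
\end{equation}
Since all the operators are symmetric, differentiation of the determinant gives
\begin{equation}\label{dD}
\dot D_{a,b}=\Tr\big[\dot a(a+b)^{-1}-\dot r(r+\bar r)^{-1}\big]+\Tr\big[\dot b(a+b)^{-1}-\dot{\bar r}(r+\bar r)^{-1}\big].
\end{equation}
Each of the two brackets is a negligible operator.

\section{Gluing and unitarity}\label{s6}

\subsection{Normalization of the vectors}
Let $Y$ be a past cap, $a=a_Y$ and $b\in\overline{\cG_\sigma}$. Consider the problem
\[
L_\lambda u=f\ \hbox{ in }Y,\qquad\pi=-bu\ \hbox{ on }\Sigma,
\]
with $f$ supported in the interior of $Y$. By Green's formula and Lemma~\ref{unique}, it has at most one solution. Let $G_\lambda$ and $S=S(t_0)$ be associated with any completion $Y_+\circ Y$. By symmetry of $G_\lambda$, the Cauchy data of $G_\lambda f$ on $\Sigma$ are $(SJ^Tf,\,-b_{Y_+}SJ^Tf)$. It follows that the problem is solved by
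\begin{equation}\label{GY}
G_Y^b=G_\lambda+J\big((a+b)^{-1}-S\big)J^T .
\end{equation}
By uniqueness, $G_Y^b$ does not depend on the completion.

The last term in \eqref{GY} has a smooth kernel. So the prescription \eqref{Theta} can be applied to $G^b_Y$ in place of $G_\lambda$. We denote by $\theta(Y,b)$ the integral over $Y$ of the resulting function. Since $J^T\mu J=\dot a$,
\begin{equation}\label{thY}
\theta(Y,b)=\int_Y\Theta_\infty+\p_\lambda^{\nu-1}\Tr\big[\dot a\big((a+b)^{-1}-S\big)\big].
\end{equation}
In particular $\theta(Y,b)$ has an expansion \eqref{exp}, and it does not depend on the time function. By \eqref{thY}, the number
\begin{equation}\label{wm}
w(Y)=\cF\Big(\theta(Y,b)-\p_\lambda^{\nu-1}\Tr\big[\dot a(a+b)^{-1}-\dot r(r+\bar r)^{-1}\big]\Big)
\end{equation}
is independent of $b$.

For a future cap $Y$ with $b=b_Y$, and for $a\in\cG_\sigma$, we define $\theta(Y,a)$ in the same way from the boundary condition $\pi=au$. The number
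\begin{equation}\label{wp}
w(Y)=\cF\Big(\theta(Y,a)-\p_\lambda^{\nu-1}\Tr\big[\dot b(a+b)^{-1}-\dot{\bar r}(r+\bar r)^{-1}\big]\Big)
\end{equation}
is independent of $a$. We now set
\[
\Psi_{Y_-}=e^{-w(Y_-)/2}\,e_{a_{Y_-}},\qquad\Phi_{Y_+}=e^{-\overline{w(Y_+)}/2}\,e_{\bar b_{Y_+}} .
\]
By Lemma~\ref{had}, these vectors define pure quasi-free Hadamard states.

\begin{proposition}\label{glue}
Let $Y_+$ be a future cap and let $Y,Y'$ be past caps for $\sigma$. Write $a=a_Y$ and $a'=a_{Y'}$. Then
\begin{align}
(\Phi_{Y_+}|\Psi_Y)&=Z(Y_+\circ Y),\label{g1}\\
(\Psi_{Y'}|\Psi_Y)&=\exp\Big(-\12\cF\big(\theta(Y,\bar a')+\overline{\theta(Y',\bar a)}\,\big)\Big).\label{g2}
\end{align}
\end{proposition}

\begin{proof}
Use \eqref{wm} and \eqref{wp} with $a=a_Y$ and $b=b_{Y_+}$. By \eqref{dD} and \eqref{schwartz},
\[
w(Y)+w(Y_+)+D_{a,b}(m^2)=\cF\big(\theta(Y,b)+\theta(Y_+,a)\big).
\]
For this choice of $a$ and $b$ we have $S=(a+b)^{-1}$. So the last term in \eqref{thY} vanishes, and likewise for $Y_+$. The right-hand side is therefore $\cF(\int_M\Theta_\infty)$, and \eqref{g1} follows from \eqref{overlap} and \eqref{Zlim}.

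Next, use \eqref{wm} for $Y$ with $b=\bar a'$, and its complex conjugate for $Y'$ with $b=\bar a$. The two traces again add up to \eqref{dD}, so that
\[
w(Y)+\overline{w(Y')}+D_{a,\bar a'}(m^2)=\cF\big(\theta(Y,\bar a')+\overline{\theta(Y',\bar a)}\,\big).
\]
Together with \eqref{overlap}, this gives \eqref{g2}.
\end{proof}

The right-hand sides of \eqref{g1} and \eqref{g2} do not involve the reference element $r$.

\subsection{Conservation of scalar products}

\begin{proposition}\label{cons}
For every cobordism $X$ from $\sigma_0$, and all past caps $Y,Y'$ for $\sigma_0$,
\[
(\Psi_{X\circ Y'}|\Psi_{X\circ Y})=(\Psi_{Y'}|\Psi_Y).
\]
\end{proposition}

\begin{proof}
Let $a(t)$ and $a'(t)$ be the operators in \eqref{transport} for $Y$ and $Y'$. Consider the Green operator on $X\circ Y$ with boundary condition $\pi=-\bar a'(t_1)u$. By \eqref{transport}, the solutions it produces satisfy $\pi=-\bar a'(t)u$ at all times $t\in[t_0,t_1]$ later than the source.

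It follows that its restriction to $Y$ is $G_Y^{\bar a'(t_0)}$. By the jump relation, its restriction to equal times $t\in(t_0,t_1)$ is $(a(t)+\bar a'(t))^{-1}$. Therefore
\[
\theta(X\circ Y,\bar a'(t_1))-\theta(Y,\bar a'(t_0))=\int_{t_0}^{t_1}\Tr\big[\mu\,\p_\lambda^{\nu-1}(a(t)+\bar a'(t))^{-1}\big]dt .
\]
Exchanging $Y$ and $Y'$ and taking complex conjugates, we get
\[
\overline{\theta(X\circ Y',\bar a(t_1))}-\overline{\theta(Y',\bar a(t_0))}=\int_{t_0}^{t_1}\Tr\big[\bar\mu\,\p_\lambda^{\nu-1}(a(t)+\bar a'(t))^{-1}\big]dt .
\]
Since $\bar\mu=-\mu$ on $X$, the two right-hand sides cancel. The claim follows from \eqref{g2}.
\end{proof}

\subsection{Proof of Thm.~\ref{main2}}
\emph{Proof of (1).} The annihilation operators $\langle\varphi,\hat\pi-a(t)\hat\phi\rangle$ are the symplectic pairings of the field with the solutions satisfying $\pi=a(t)u$. By \eqref{transport}, the Cauchy evolution therefore maps $\omega_{a_Y}$ to $\omega_{a_{X\circ Y}}$, for every past cap $Y$.

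These are vector states of the irreducible representations on $\cH_{\sigma_0}$ and $\cH_{\sigma_1}$. By uniqueness of the GNS representation, some unitary $U:\cH_{\sigma_0}\to\cH_{\sigma_1}$ implements the evolution. By irreducibility, $U$ is unique up to a phase, and $U\Psi_Y=c(Y)\Psi_{X\circ Y}$ for some numbers $c(Y)$.

Prop.~\ref{cons} and the non-vanishing in \eqref{overlap} give $\overline{c(Y')}c(Y)=1$ for all $Y,Y'$. So $c$ is a constant of modulus one. We set $U_X=c^{-1}U$, so that $U_X\Psi_Y=\Psi_{X\circ Y}$. The operators $U_{X'}U_X$ and $U_{X'\circ X}$ implement the same evolution and agree on $\Psi_Y$. Hence they are equal.

\emph{Proof of (2).} By (1) and \eqref{g1}, $(\Phi_{Y_+}|U_X\Psi_{Y_-})=(\Phi_{Y_+}|\Psi_{X\circ Y_-})=Z(g)$.

\emph{Proof of (3).} Let $a(t)$ and $b(t)$ be the Dirichlet-to-Neumann operators of the parts of $M$ before and after time $t$, at $\lambda=m^2$. Set
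\[
W(x,y)=Z(g)^{-1}\big(\Phi_{Y_+}\big|U_X\hat\phi(x)\hat\phi(y)\Psi_{Y_-}\big).
\]
This is a bi-solution on $X$. By the annihilation conditions and \eqref{transport}, it satisfies $\pi=a(t)u$ in the variable $y$, and $\pi=-b(t)u$ in the variable $x$. Its restriction $W(t,t)$ to equal times is symmetric. The commutation relation $[\hat\phi,\hat\pi]=\delta$ then gives $W(t,t)(a(t)+b(t))=1$, that is, $W(t,t)=S(t)$.

Thus $W(\cdot,t')$ and $G_g(\cdot,t')$ have the same Cauchy data $(S(t'),-b(t')S(t'))$ at time $t'+0$. So they agree at later times. Since $G_g$ is symmetric, this proves the formula in (3).

The same argument, with $b(t)$ replaced by $\bar a(t)$, shows that $G^{\bar a(t_1)}_{X\circ Y_-}$ is the time-ordered two-point function of the Hadamard state $\omega_{a_{Y_-}}$. It therefore has the wave front set of a Feynman parametrix \cite{Ra}. By \eqref{GY}, it differs from $G_g$ by a smooth kernel.\qed

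\appendix
\section{}\label{app}

\subsection{Proof of Lemma~\ref{unique}}\label{a1}
The real part of the integrand of $\cE_D(u)$ is non-negative, and $\Re\mu>0$ outside $K$. Hence $u$ is supported in the compact set $K$.

Near $K$, the tensor $\Re g$ is Lorentzian with $dt$ timelike. Patching lapse, shift and spatial metric, we extend it to a Lorentzian metric $\tilde g$ on $\Omega$ with $dt$ timelike. On $K$, the pair $(A,\mu)$ is $\pm\i$ times the real pair $(\tilde g^{-1}d{\rm vol}_{\tilde g},d{\rm vol}_{\tilde g})$, and the sign is locally constant.

The weak form of $L_\lambda u=0$ involves the coefficients only on $K$. So $(-\Box_{\tilde g}+\lambda)u=0$ in the interior of $\Omega$. Since $u$ vanishes near at least one end of $\Omega$, uniqueness for the Cauchy problem gives $u=0$.\qed

\subsection{Proof of Lemma~\ref{roots}}\label{a2}
Freeze the coefficients at a point, and let $(k,\lambda)\neq0$ with $\lambda\geq0$. The function $u=e^{zt+\i k\cdot{\rm x}}$ solves the frozen equation if and only if $\epsilon'=\alpha z+\i A^{0l}k_l$ satisfies $\epsilon'^2=\alpha q_2$. In that case $\pi=\epsilon'u$.

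At an allowable point we have $\Re\alpha>0$. No root $z$ is imaginary, because $\Re(A(\xi,\xi)+\lambda\mu)>0$ for real $\xi=(\tau,k)$. The set of allowable pairs is convex and contains real pairs. So there is one root with $\Re z>0$ and one with $\Re z<0$. For the first one, Green's formula gives
\[
\epsilon'=\int_{-\infty}^0\big(A(d\bar u,du)+\lambda\mu|u|^2\big)dt,
\]
and hence $\Re\epsilon'>0$. Thus $\alpha q_2\notin(-\infty,0]$, and $\epsilon'$ is its principal square root $\epsilon$. The two roots are $z=\alpha^{-1}(\pm\epsilon-\i A^{0l}k_l)$, which gives the required signs.

At a Lorentzian point, $\alpha$ and $A^{0l}$ are imaginary. Since $dt$ is timelike, $\alpha\neq0$ and
\[
\alpha q_2=|\mu|^2\,|g^{00}|\,\big(h^{ll'}k_lk_{l'}+\lambda\big)>0,
\]
where $h$ is the induced metric on the slice. So $\epsilon>0$, and $\alpha^{-1}(\epsilon\pm\i A^{0l}k_l)$ is imaginary.

The uniform lower bounds follow from homogeneity, the compactness of $\Omega$, and the convergence of $(A_j,\mu_j)$.\qed

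\begin{thebibliography}{GOW}
\bibitem[BFK]{BFK} D.~Burghelea, L.~Friedlander, T.~Kappeler, \emph{Meyer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. 107 (1992).
\bibitem[BN]{BN} R.~Banerjee, M.~Niedermaier, \emph{Analytic semigroups approaching a Schr\"odinger group on real foliated metric manifolds}, J. Funct. Anal. (2025).
\bibitem[CR]{CR} P.~Candelas, D.~J.~Raine, \emph{Feynman propagator in curved space-time}, Phys. Rev. D 15 (1977).
\bibitem[DeW]{DeW} B.~S.~DeWitt, \emph{Quantum field theory in curved spacetime}, Phys. Rep. 19 (1975).
\bibitem[DG]{DG} J.~Derezi\'nski, C.~G\'erard, \emph{Mathematics of Quantization and Quantum Fields}, Cambridge University Press, 2013.
\bibitem[DS]{DS} J.~Derezi\'nski, D.~Siemssen, \emph{Feynman propagators on static spacetimes}, Rev. Math. Phys. 30 (2018).
\bibitem[DW]{DW} N.~V.~Dang, M.~Wrochna, \emph{Complex powers of the wave operator and the spectral action on Lorentzian scattering spaces}, arXiv:2012.00712.
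\bibitem[GOW]{GOW} C.~G\'erard, O.~Oulghazi, M.~Wrochna, \emph{Hadamard states for the Klein-Gordon equation on Lorentzian manifolds of bounded geometry}, Commun. Math. Phys. 352 (2017).
\bibitem[GW1]{GW} C.~G\'erard, M.~Wrochna, \emph{Feynman propagators and Hadamard states from scattering data for the Klein-Gordon equation on asymptotically Minkowski spacetimes}, arXiv preprint, March 2016.
\bibitem[GW2]{GW2} C.~G\'erard, M.~Wrochna, \emph{Analytic Hadamard states, Calder\'on projectors and Wick rotation near analytic Cauchy surfaces}, Commun. Math. Phys. 366 (2019).
\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem[Ju]{Ju} W.~Junker, \emph{Hadamard states, adiabatic vacua and the construction of physical states for scalar quantum fields on curved spacetime}, Rev. Math. Phys. 8 (1996).
\bibitem[Ka]{Ka} S.~Kandel, \emph{Functorial quantum field theory in the Riemannian setting}, Adv. Theor. Math. Phys. 20 (2016).
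\bibitem[KS]{KS} M.~Kontsevich, G.~Segal, \emph{Wick rotation and the positivity of energy in quantum field theory}, Q. J. Math. 72 (2021).
\bibitem[LS]{LS} J.~Louko, R.~D.~Sorkin, \emph{Complex actions in two-dimensional topology change}, Class. Quantum Grav. 14 (1997).
\bibitem[LU]{LU} J.~M.~Lee, G.~Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. 42 (1989).
\bibitem[MV]{MV} M.~Molodyk, A.~Vasy, \emph{The Feynman propagator for massive Klein-Gordon fields on radiative asymptotically flat spacetimes}, arXiv:2510.04308.
\bibitem[Ra]{Ra} M.~J.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Commun. Math. Phys. 179 (1996).
\bibitem[Se]{Se} R.~T.~Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967).
\bibitem[Sh]{Sh} M.~A.~Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.
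\bibitem[Va1]{Va1} A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr-de Sitter spaces}, Invent. Math. 194 (2013).
\bibitem[Va2]{Va2} A.~Vasy, \emph{Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces}, J. Spectr. Theory 10 (2020).
\bibitem[Vi]{Vi} M.~Visser, \emph{How to Wick rotate generic curved spacetime}, arXiv:1702.05572.
\bibitem[Wi]{Wi} E.~Witten, \emph{A note on complex spacetime metrics}, arXiv:2111.06514.
\bibitem[Zw]{Zw} M.~Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.
\end{thebibliography}
\end{document}
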